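\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\dff}{\stackrel{\scriptscriptstyle\triangle}{=}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\bh}{\bs{h}}
\newcommand{\bw}{\bs{w}}
\newcommand{\bx}{\bs{x}}
\newcommand{\by}{\bs{y}}
\newcommand{\bz}{\bs{z}}
\newcommand{\bu}{\bs{u}}
\newcommand{\bv}{\bs{v}}
\newcommand{\bA}{\bs{A}}
\newcommand{\bD}{\bs{D}}
\newcommand{\bE}{\bs{E}}
\newcommand{\bH}{\bs{H}}
\newcommand{\bI}{\bs{I}}
\newcommand{\bJ}{\bs{J}}
\newcommand{\bL}{\bs{L}}
\newcommand{\bP}{\bs{P}}
\newcommand{\bPhi}{\bs{\Phi}}
\newcommand{\bPsi}{\bs{\Psi}}
\newcommand{\bdelta}{\bs{\delta}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\sinr}{\mathsf{sinr}}
\newcommand{\bsinr}{\overline{\mathsf{sinr}}}
\newcommand{\mse}{\mathsf{mse}}
\newcommand{\re}{\operatorname{Re}}
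\newcommand{\diag}{\operatorname{diag}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent{\it Proof: }}
\newcommand{\qed}{\hspace*{\fill}\rule{1.3ex}{1.3ex}\par\medskip}

\begin{document}

\title{Elementary Proofs for Robust Precoder Design\\ in the Multi-cell Downlink}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Base stations that know their channels only up to bounded errors can choose their precoders against the worst case. Tajer, Prasad and Wang showed that the resulting max-min rate problem is solved by bisection over semidefinite programs, exactly for single-user cells and in a conservative form for multi-user cells. We give a short, self-contained proof of this result. The properties needed for the bisection are all read off one formula for the minimum power. The semidefinite representation, which is ordinarily obtained by quoting the S-lemma or one of its consequences, comes from a phase rotation and the parallelogram law. The same representation yields their two results on mean-square error design in a few lines each. Their high-SNR theorem follows, with explicit bounds, from a look at the strongest beam.
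\end{abstract}

\section{Introduction}

Coordinated precoding lets neighboring base stations (BSs) limit the interference they cause to each other's users. It depends on channel state information, which reaches the BSs with estimation and quantization errors. When the errors are bounded, one can ask for a quality of service that holds for all of them. This imposes infinitely many constraints, and the basic theoretical task is to replace them with finitely many convex ones.

With perfect channel knowledge, Wiesel, Eldar and Shamai \cite{WES} treated the max-min signal-to-interference-plus-noise ratio (SINR) problem as the inverse of a conic power minimization. Vorobyov, Gershman and Luo \cite{VGL} convexified a worst-case gain constraint by fixing the phase of the beam. Robust single-cell designs were developed in, e.g., \cite{VB}. The multi-cell theory is due to Tajer, Prasad and Wang \cite{TPW}. Their central result says that robust max-min design inverts a power minimization, and that this minimization is a semidefinite program (SDP). It consists of Theorems 3 and 4 of \cite{TPW}, whose single-user cases are Theorems 1 and 2 there.

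The substantial step in their proof is a quoted lemma on norm-bounded perturbations of matrix inequalities. This is a form of Petersen's lemma \cite{Pet,EM}. It is usually derived from the S-lemma, which in turn is usually proved by establishing the convexity of the joint range of two quadratic forms and then separating convex sets \cite{PT}. Related robust designs were later studied in \cite{Shen,BZBO,JC}. All the proofs of the multi-user representation that we know of in this literature quote the S-lemma or a consequence of it. As for the inverse relation, \cite{TPW} proves it by contradiction for single-user cells, and leaves continuity, strict monotonicity and the multi-user case to the reader.

In this paper we prove the central result in full, with three changes of method.
\begin{itemize}
\item The minimum power level is written as $\sqrt{a/F(a)}$, where $a$ is the target SINR and $F$ is visibly continuous and non-increasing. Continuity, strict monotonicity and the inverse relation follow together.
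\item The matrix inequality is obtained directly, with its multiplier given as an explicit infimum. We use no perturbation lemma, convexity theorem, separation argument, duality or constraint qualification.
\item Every worst-case interference or error term is expressed through one matrix norm. A single lemma then covers all links and all the design criteria.
\end{itemize}
The results are those of \cite{TPW}, and the tools are old. The function $F$ is the parametric function of fractional programming \cite{Din,CFS}. The phase rotation in Lemma~\ref{lem} is the classical device behind the Kre\u{\i}n--\v{S}mul'jan theorem on indefinite inner products \cite{KS,Bog} (see \cite{GMM} for recent work on that theorem). The matrix inequality itself is known from robust least squares \cite{EL}. Our contribution is the shorter proof assembled from them.

We also prove the remaining Theorems 5--7 of \cite{TPW}. The last of these concerns high signal-to-noise ratio (SNR), and closely related results are \cite{MJ} for single-user cells and \cite{JC} for a single cell. Like those works and \cite{TPW}, we use the fact that a beam always leaks a fixed fraction of its power in the worst case. We need neither power exponents nor any outside result on degrees of freedom.

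Sections \ref{sec:model} and \ref{sec:problem} set up the model and the problems. Section \ref{sec:maxmin} contains the central result, as Theorems \ref{th:inv} and \ref{th:sdp}; its entire proof is Appendices \ref{app:inv}--\ref{app:sdp}. Section \ref{sec:sum} treats the weighted sum-rate, Section \ref{sec:snr} treats high SNR, and Section \ref{sec:concl} concludes.

\section{Transmission Model}\label{sec:model}

There are $M$ cells, each with $K$ single-antenna users and one BS with $N$ antennas. We label the $MK$ users by a single index $i$ and write $m(i)$ for the cell of user $i$. The precoder $\bPhi_n\in\mathbb{C}^{N\times K}$ of BS $n$ has as its columns the beams $\bw_i$ with $m(i)=n$, and $\bPhi\dff(\bPhi_1,\dots,\bPhi_M)$. Let $\bPsi_{i,n}$ be $\bPhi_n$ with the column $\bw_i$, if present, set to zero. The symbol $\|\cdot\|$ denotes the Euclidean or Frobenius norm.

The channel from BS $n$ to user $i$ is a row vector $\bh_{i,n}$ with $\|\bh_{i,n}-\tilde\bh_{i,n}\|\le\epsilon_{i,n}$. The estimates $\tilde\bh_{i,n}$ and the radii $\epsilon_{i,n}\ge0$ are known, and the errors on different links vary independently. For the direct link $n=m(i)$ we write $\bh_i,\tilde\bh_i,\epsilon_i$. As in \cite{TPW}, we assume $\|\tilde\bh_i\|>\epsilon_i$ for all $i$; otherwise some user cannot be guaranteed any signal. With unit noise power and interference treated as noise, the worst-case SINR is
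\[
\sinr_i\dff\min_{\{\bh_{i,n}\}}\frac{|\bh_i\bw_i|^2}{1+\sum_n\|\bh_{i,n}\bPsi_{i,n}\|^2}.
\]

We use two descriptions of the uncertainty. First, for any fixed $\bw$,
\begin{equation}\label{eq:disc}
\bh_{i,n}\bw\ \text{ ranges over the closed disc with center }\tilde\bh_{i,n}\bw\text{ and radius }\epsilon_{i,n}\|\bw\|.
\end{equation}
Second, the admissible channels are the vectors $[1,\bdelta]\bH_{i,n}$ with $\bdelta\in\mathbb{C}^{1\times N}$ and $\|\bdelta\|\le1$. Here $\bH_{i,n}$, and a norm $\rho$ on $(N+1)\times K$ matrices, are defined by
\[
\bH_{i,n}\dff\begin{bmatrix}\tilde\bh_{i,n}\\ \epsilon_{i,n}\bI_N\end{bmatrix},
\qquad
\rho(\bA)\dff\max_{\|\bdelta\|\le1}\big\|[1,\bdelta]\bA\big\|.
\]
Thus the least signal power and the greatest interference power at user $i$ are
\begin{equation}\label{eq:sq}
s_i(\bPhi)=\big((|\tilde\bh_i\bw_i|-\epsilon_i\|\bw_i\|)^+\big)^2,
\qquad
q_i(\bPhi)=\sum_n\rho(\bH_{i,n}\bPsi_{i,n})^2,
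\end{equation}
where $x^+=\max\{x,0\}$. Both are continuous and homogeneous of degree two in $\bPhi$. Neither changes when a beam is multiplied by a scalar of modulus one.

Suppose that user $i$ divides its observation by an equalizer $f_i\ne0$. Let $\bE_{i,n}$ be the $(N+1)\times K$ matrix that is zero except, when $n=m(i)$, for a $1$ in the first row and in the column occupied by $\bw_i$. The mean-square error (MSE) of user $i$ is $|f_i|^{-2}\big(1+\sum_n\|\bh_{i,n}\bPhi_n-f_i[1,\bs{0}]\bE_{i,n}\|^2\big)$. Maximizing link by link and putting $g_i\dff1/f_i$, its worst-case value is
\begin{equation}\label{eq:mse}
\mse_i=\frac{1+\sum_n\rho(\bH_{i,n}\bPhi_n-f_i\bE_{i,n})^2}{|f_i|^2}
=|g_i|^2+\sum_n\rho(g_i\bH_{i,n}\bPhi_n-\bE_{i,n})^2 .
\end{equation}

\section{Problem Statement}\label{sec:problem}

For positive power budgets $\bP=[P_1,\dots,P_M]$, let $\Omega$ be the compact set of all $\bPhi$ with $\|\bPhi_m\|^2\le P_m$ for every $m$. Given weights $\alpha_i>0$, the robust max-min and weighted sum-rate problems are
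\[
\CS(\bP)\dff\max_{\bPhi\in\Omega}\min_i\sinr_i,
\qquad
\CR(\bP)\dff\max_{\bPhi\in\Omega}\sum_i\alpha_i\log(1+\sinr_i).
\]
In $\CR(\bP)$ the worst case may be taken user by user, since different users have different links. Following \cite{TPW}, we put $\bsinr_i\dff s_i/(1+q_i)\le\sinr_i$ and define
\[
\CS_1(\bP)\dff\max_{\bPhi\in\Omega}\min_i\bsinr_i,
\qquad
\CP_1(\bP,a)\dff\left\{\begin{array}{ll}
\min_{\bPhi,b}&b\\
\text{s.t.}&\bsinr_i\ge a\quad\forall i,\\
&\|\bPhi_m\|\le b\sqrt{P_m}\quad\forall m.
\end{array}\right.
\]
The target is $a>0$; for $a=0$ the zero precoder is optimal. We write $\CP(\bP,a)$ for the same problem with $\sinr_i$ in place of $\bsinr_i$.

An SDP minimizes a linear function subject to linear matrix inequalities (LMIs). A generalized eigenvalue problem (GEVP) minimizes $a$ subject to $a\bs{B}(\bx)\succeq\bA(\bx)$, $\bs{B}(\bx)\succ0$ and LMIs in $\bx$, with $\bA$ and $\bs{B}$ affine. Norm constraints are LMIs, since for a row vector $\bv$,
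\begin{equation}\label{eq:arrow}
\|\bv\|\le t\iff\begin{bmatrix}t&\bv\\ \bv^H&t\bI\end{bmatrix}\succeq0,
\qquad
\|\bv\|^2\le t\iff\begin{bmatrix}t&\bv\\ \bv^H&\bI\end{bmatrix}\succeq0 .
\end{equation}

\section{Robust Max-Min Rate Optimization}\label{sec:maxmin}

\subsection{Single-user Cells ($K=1$)}

When $K=1$, the signal and the interference of a user arrive over different links, so their worst cases occur together. Hence $\sinr_i=\bsinr_i$, $\CS=\CS_1$ and $\CP=\CP_1$. The results below hold for every $K\ge1$, and they therefore solve the exact problem in this case.

\subsection{Multi-user Cells ($K\ge1$)}

\subsubsection{Solving via Power Optimization}

We first relate $\CS_1$ to $\CP_1$ by means of the function
\begin{equation}\label{eq:F}
F(a)\dff\max_{\bPhi\in\Omega}\min_i\big\{s_i(\bPhi)-a\,q_i(\bPhi)\big\},\qquad a\ge0 .
\end{equation}

\begin{theorem}\label{th:inv}
For $a>0$, the problem $\CP_1(\bP,a)$ is feasible if and only if $F(a)>0$, and then
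\begin{equation}\label{eq:formula}
\CP_1(\bP,a)=\sqrt{a/F(a)} .
\end{equation}
The feasible targets form an open interval, on which $\CP_1(\bP,a)$ is continuous and strictly increasing. Moreover, $\CP_1(\bP,\CS_1(\bP))=1$.
\end{theorem}
\pf See Appendix \ref{app:inv}.\qed

So $a\le\CS_1(\bP)$ exactly when $\CP_1(\bP,a)$ is feasible with value at most $1$, and bisection finds $\CS_1(\bP)$. To carry out a bisection step we need to express a bound on $\rho$ as an LMI.

\begin{lemma}\label{lem}
Let $\bA\in\mathbb{C}^{(N+1)\times K}$ and $e\in\mathbb{R}$. Then $\rho(\bA)\le e$ if and only if, for some $\lambda\in\mathbb{R}$,
\[
\bL(\bA,e,\lambda)\dff\begin{bmatrix}\bD&\bA\\ \bA^H&e\bI_K\end{bmatrix}\succeq0,
\qquad\text{where }\bD\dff\diag(e-\lambda,\ \lambda\bI_N).
\]
\end{lemma}
\pf See Appendix \ref{app:lem}.\qed

\begin{theorem}\label{th:sdp}
For every $a>0$, the problem $\CP_1(\bP,a)$ is equivalent to the following SDP, in the variables $\bPhi$ and the real scalars $b,t_i,e_{i,n},\lambda_{i,n}$:
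\begin{equation}\label{eq:sdp}
\left\{\begin{array}{lll}
\min&b\\
\text{\rm s.t.}&\epsilon_i\|\bw_i\|\le\re(\tilde\bh_i\bw_i)-\sqrt a\,t_i&\forall i,\\
&\|[1,e_{i,1},\dots,e_{i,M}]\|\le t_i&\forall i,\\
&\bL(\bH_{i,n}\bPsi_{i,n},e_{i,n},\lambda_{i,n})\succeq0&\forall i,n,\\
&\|\bPhi_m\|\le b\sqrt{P_m}&\forall m.
\end{array}\right.
\end{equation}
\end{theorem}
\pf See Appendix \ref{app:sdp}.\qed

For $K=1$ the lemma can be skipped. By \eqref{eq:disc}, $\rho(\bH_{i,n}\bw)=|\tilde\bh_{i,n}\bw|+\epsilon_{i,n}\|\bw\|$, so second-order cone constraints suffice.

\subsubsection{Solving via MSE Optimization}

The second design of \cite{TPW} is
\[
\bar\CS_2(\bP)\dff\inf\big\{a>0:\ \mse_i\le a^2\ \text{ for all $i$, for some }\bPhi\in\Omega\text{ and }\{f_i\}\big\}.
\]

\begin{theorem}\label{th:gevp}
The problem $\bar\CS_2(\bP)$ is equivalent to a GEVP.
\end{theorem}
\pf See Appendix \ref{app:mse}.\qed

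\subsection{Limited Cooperation}

Suppose that BS $m$ optimizes for its own users while the other precoders stay fixed. A user $i$ of cell $m$ then sees the constant noise level $\sigma_i^2=1+\sum_{n\ne m}\rho(\bH_{i,n}\bPhi_n)^2$. Dividing $\tilde\bh_i$ and $\epsilon_i$ by $\sigma_i$ turns the problem into the case $M=1$ of $\CS_1$. Theorems \ref{th:inv} and \ref{th:sdp} therefore apply to it, which gives Corollary 1 of \cite{TPW}.

\section{Robust Weighted Sum-rate Optimization}\label{sec:sum}

The sum-rate algorithm of \cite{TPW} minimizes $\sum_ic_i\,\mse_i$, for given weights $c_i>0$, alternately over the precoders and the equalizers. We parametrize the equalizers by $g_i\in\mathbb{C}$. Admitting $g_i=0$ does not change the infimum, because the last expression in \eqref{eq:mse} is continuous.

\begin{theorem}\label{th:ao}
Minimizing $\sum_ic_i\,\mse_i$ over $\bPhi\in\Omega$ with $\{g_i\}$ fixed is an SDP. So is minimizing it over $\{g_i\}$ with $\bPhi$ fixed.
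\end{theorem}
\pf See Appendix \ref{app:mse}.\qed

\section{High SNR Analysis: Degrees of Freedom}\label{sec:snr}

We now scale the budgets to $\gamma\bP$. Let $i_*$ be a user of largest weight $\alpha_*$, and put
\[
\epsilon\dff\min_{i,n}\epsilon_{i,n},\qquad
\eta\dff\max_i(\|\tilde\bh_i\|+\epsilon_i),\qquad
\kappa\dff P_{m(i_*)}(\|\tilde\bh_{i_*}\|-\epsilon_{i_*})^2>0 .
\]
The hypothesis $MK\ge2$ below is implicit in \cite{TPW}, since the SINR of a lone user is unbounded.

\begin{theorem}\label{th:snr}
Let $\epsilon>0$ and $MK\ge2$. Then $\CS(\gamma\bP)$ and $\CR(\gamma\bP)$ are strictly increasing in $\gamma>0$. They satisfy $\CS(\gamma\bP)\le\eta^2/\epsilon^2$ and
\[
\alpha_*\log(1+\gamma\kappa)\le\CR(\gamma\bP)\le\alpha_*\log\big(1+\gamma\eta^2\max_mP_m\big)+\log\Big(1+\frac{\eta^2}{\epsilon^2}\Big)\sum_i\alpha_i .
\]
In particular, $\CS(\gamma\bP)$ is bounded and $\CR(\gamma\bP)/\log\gamma\to\max_i\alpha_i$ as $\gamma\to\infty$.
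\end{theorem}
\pf Multiplying all beams by a common factor greater than one has the same effect as lowering the noise. As the worst case is attained, this strictly raises every positive $\sinr_i$. Both optimal values are positive, so scaling an optimizer proves the monotonicity.

Take any nonzero feasible $\bPhi$, and let $\bw_j$ be a beam of largest norm. For $i\ne j$, \eqref{eq:disc} provides an admissible channel with $|\bh_{i,m(j)}\bw_j|\ge\epsilon\|\bw_j\|$. Every admissible channel satisfies $|\bh_i\bw_i|\le\eta\|\bw_i\|$. Hence
\[
\sinr_i\le\frac{\eta^2\|\bw_i\|^2}{\epsilon^2\|\bw_j\|^2}\le\frac{\eta^2}{\epsilon^2}\quad(i\ne j),
\qquad
\sinr_j\le\gamma\eta^2\max_mP_m ,
\]
which gives both upper bounds. For the lower bound, serve only user $i_*$, at full power along $\tilde\bh_{i_*}^H$. By \eqref{eq:sq}, its worst-case SINR is $\gamma\kappa$.\qed

At this point \cite{TPW} instead quotes that a fully connected scalar interference channel with constant gains has one degree of freedom. That statement has to be read with interference treated as noise, since for general coding it can fail \cite{CJS}. The proof above does not use it.

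\section{Conclusions}\label{sec:concl}

The reduction of robust multi-cell max-min design to semidefinite programming rests on two elementary facts: the homogeneity of signal and interference powers, and the parallelogram law. Table \ref{tab} matches the results proved here with those of \cite{TPW}. As in that paper, the max-min design is exact for $K=1$ and optimizes the lower bound $\bsinr_i$ for $K>1$.

\begin{table}[h]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
In \cite{TPW}&Here&Argument in \cite{TPW}&Argument here\\ \hline\hline
Thms.\ 1, 3&Thm.\ \ref{th:inv}&contradiction, partly omitted&formula \eqref{eq:formula}\\
Thms.\ 2, 4&Thm.\ \ref{th:sdp}&quoted perturbation lemma ($K>1$)&parallelogram law\\
Thms.\ 5, 6&Thms.\ \ref{th:gevp}, \ref{th:ao}&quoted perturbation lemma&identity \eqref{eq:mse}, Lemma \ref{lem}\\
Thm.\ 7&Thm.\ \ref{th:snr}&quoted degrees-of-freedom result&strongest beam\\ \hline
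\end{tabular}
\caption{Correspondence of results and proofs.}\label{tab}
\end{table}

\appendix

\section{Proof of Theorem \ref{th:inv}}\label{app:inv}

The function $F$ is non-increasing, and it is Lipschitz with constant $\max_i\max_\Omega q_i$. Taking each $\bw_i$ to be a small nonzero multiple of $\tilde\bh_i^H$ shows that $F(0)>0$.

The precoders allowed at power level $b\ge0$ are the $b\bPhi$ with $\bPhi\in\Omega$. By homogeneity, $\bsinr_i(b\bPhi)\ge a$ means $b^2(s_i(\bPhi)-aq_i(\bPhi))\ge a$. Therefore
\begin{equation}\label{eq:key}
\text{the target $a$ is achievable at level $b$}\iff b^2F(a)\ge a .
\end{equation}
This gives the feasibility criterion and \eqref{eq:formula}. The set $\{a>0:F(a)>0\}$ is an open interval, and $a/F(a)$ is continuous and strictly increasing on it. Setting $b=1$ in \eqref{eq:key} shows that $\CS_1(\bP)$ is the largest $a$ with $F(a)\ge a$. Since $F$ is continuous and $F(0)>0$, this $a$ is positive and satisfies $F(a)=a$. By \eqref{eq:formula}, $\CP_1(\bP,\CS_1(\bP))=1$.\qed

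\section{Proof of Lemma \ref{lem}}\label{app:lem}

Suppose that $\bL\succeq0$, so that $\lambda\ge0$. Let $\by=[1,\bdelta]$ with $\|\bdelta\|\le1$, and let $\bx$ be a unit row vector. Evaluating $\bL$ at $[\by,-\bx]$ gives $2\re(\by\bA\bx^H)\le\by\bD\by^H+e\le2e$. Hence $\rho(\bA)\le e$.

Conversely, suppose that $\rho(\bA)\le e$. If $e=0$, then $\bA=\bs{0}$ and we take $\lambda=0$. If $e>0$, put $\bJ\dff\diag(1,-\bI_N)$ and define, for row vectors $\by=[y_0,\dots,y_N]$,
\[
G(\by)\dff\by\bJ\by^H,\qquad
Q(\by)\dff e|y_0|^2-\|\by\bA\|^2/e,\qquad
\lambda\dff\inf_{G(\by)=1}Q(\by).
\]
Any $\by$ with $G(\by)\ge0$ is a multiple of some $[1,\bdelta]$ with $\|\bdelta\|\le1$, and so has $Q(\by)\ge0$. In particular, $0\le\lambda<\infty$.

Let $G(\by)=1$ and $G(\bz)=-1$. Rotate the phase of $\bz$ so that $\re(\by\bJ\bz^H)=0$; this changes neither $G(\bz)$ nor $Q(\bz)$. Then $G(\by\pm\bz)=0$, and the parallelogram law gives
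\[
Q(\by)+Q(\bz)=\tfrac12\big(Q(\by+\bz)+Q(\by-\bz)\big)\ge0 .
\]
Taking the infimum over $\by$ yields $Q(\bz)\ge-\lambda$. Thus $Q\ge\lambda G$ wherever $G$ equals $1$, $0$ or $-1$, and by scaling everywhere. Finally, for all $\by$ and $\bx$,
\[
[\by,\bx]\,\bL\,[\by,\bx]^H=Q(\by)-\lambda G(\by)+\|\by\bA+e\bx\|^2/e\ \ge\ 0 .
\]
Hence $\bL\succeq0$.\qed

\section{Proof of Theorem \ref{th:sdp}}\label{app:sdp}

By \eqref{eq:sq}, for $a>0$ the constraint $\bsinr_i\ge a$ reads
\[
\sqrt a\,\sqrt{1+q_i}+\epsilon_i\|\bw_i\|\le|\tilde\bh_i\bw_i| .
\]
We may replace $|\tilde\bh_i\bw_i|$ by $\re(\tilde\bh_i\bw_i)$. The new constraint implies the old one, and any solution of the old constraints satisfies the new ones after each beam is rotated to make $\tilde\bh_i\bw_i\ge0$. These rotations preserve every $q_i$ and every power.

The left side is non-decreasing in each $\rho(\bH_{i,n}\bPsi_{i,n})$. We may therefore replace these quantities by upper bounds $e_{i,n}$, and the square root $\|[1,e_{i,1},\dots,e_{i,M}]\|$ by an upper bound $t_i$. Lemma \ref{lem} now gives \eqref{eq:sdp}. Its constraints are LMIs, by \eqref{eq:arrow} and because $\bPsi_{i,n}$ is linear in $\bPhi$.\qed

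\section{Proofs of Theorems \ref{th:gevp} and \ref{th:ao}}\label{app:mse}

{\it Theorem \ref{th:gevp}.} Rotating $\bw_i$ and $f_i$ by the same phase changes no MSE and no power, so we may take $f_i>0$. By the first form of \eqref{eq:mse} and Lemma \ref{lem}, $\mse_i\le a^2$ holds if and only if there are $e_{i,n}$ and $\lambda_{i,n}$ with
\[
\|[1,e_{i,1},\dots,e_{i,M}]\|\le af_i,
\qquad
\bL(\bH_{i,n}\bPhi_n-f_i\bE_{i,n},e_{i,n},\lambda_{i,n})\succeq0\quad\forall n .
\]
By \eqref{eq:arrow}, the first condition says that $a\,(f_i\bI)$ dominates a matrix that is affine in the $e_{i,n}$. The remaining conditions, including $\bPhi\in\Omega$, are LMIs that do not involve $a$. Stacking the users block-diagonally gives a GEVP.\qed

\noindent{\it Theorem \ref{th:ao}.} By the second form of \eqref{eq:mse} and Lemma \ref{lem}, the problem is to minimize $\sum_ic_it_i$ subject to $\bPhi\in\Omega$ and
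\[
\|[g_i,e_{i,1},\dots,e_{i,M}]\|^2\le t_i,
\qquad
\bL(g_i\bH_{i,n}\bPhi_n-\bE_{i,n},e_{i,n},\lambda_{i,n})\succeq0\quad\forall i,n .
\]
Once either $\{g_i\}$ or $\bPhi$ is fixed, the arguments of $\bL$ are affine in the remaining variables. By \eqref{eq:arrow}, all the constraints are then LMIs.\qed

\end{document}
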